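\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\uhp}{\mathbb H}
\newcommand{\classS}{\mathcal S}
\newcommand{\classB}{\mathcal B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Which models occur in the Speiser class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bishop proved that every model is approximated by an entire function with two critical values, critical points of degree at most $12$, and at most twice as many tracts as the model. We lower the degree to the optimal value $3$. We also give a necessary and sufficient condition for a model to occur in the Speiser class with no additional tracts, and we find the exact number of additional tracts needed by any model with finitely many tracts. As a consequence, every Speiser class function is quasiconformally equivalent near infinity to one with at most two singular values.
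\end{abstract}
\maketitle

\section{Introduction}

For an entire function $f$, let $S(f)$ be the closure of the set of critical values and finite asymptotic values. A transcendental $f$ lies in the Eremenko-Lyubich class $\classB$ when $S(f)$ is bounded, and in the Speiser class $\classS$ when $S(f)$ is finite. In both cases, for large $R$, the function $\log f$ maps each component of $\{|f|>R\}$ conformally onto a half-plane \cite{EL}. These components are the tracts of $f$. We study the inverse problem, in which the tracts and the conformal maps are given and $f$ is to be found.

We use Bishop's terminology \cite{B-EL,B-S}. Let $\Omega$ be an open set whose components, also called tracts, are unbounded, simply connected, and form a locally finite family. Let $\tau$ map each tract conformally onto the right half-plane, and assume that $\tau(z)\to\infty$ forces $z\to\infty$. With $F=e^\tau$, the pair $(\Omega,F)$ is a (normalized) \emph{model}. Fix $\rho>0$ and put
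$$R=e^\rho,\qquad \Omega(\rho)=\{\re\tau>\rho\},\qquad W=\C\setminus\overline{\Omega(\rho)}.$$
An entire function $f$ \emph{approximates} the model if there is a quasiconformal map $\varphi:\C\to\C$ with
$$F=f\circ\varphi\quad\text{on }\Omega(\rho).$$
Such a $\varphi$ is automatically conformal on $\Omega(\rho)$. We say $f$ \emph{realizes} the model if, in addition, $f\circ\varphi$ is bounded on $W$, so that $f$ has no additional tracts. Every model is realized in $\classB$ \cite{B-EL}. For $\classS$, Bishop proved the following. The degree of a critical point means its local valence.

\begin{thm}[{\cite[Theorems 1.2 and 1.3]{B-S}}]\label{bishop}
Every model is approximated by some $f\in\classS$ such that
\begin{enumerate}
\item $f$ has no finite asymptotic values, and its critical values are $\pm e^\rho$;
\item all critical points have degree at most $12$;
\item the maximal dilatation of $\varphi$ is bounded in terms of $\rho$;
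\item if the model has $N<\infty$ tracts, then $f$ has at most one additional tract in each of the $N$ ends of $W$, so at most $2N$ tracts in all.
\end{enumerate}
\end{thm}

The location of the additional tracts is given by Lemma 5.2(4) and Section 9 of \cite{B-S}. That paper sketches how changes to the folding construction of \cite{B-fold} would reduce $12$ to $4$, and suggests that $3$ may be possible. It also shows that additional tracts are sometimes unavoidable, and asks for a geometric description of the tracts that occur without them. Our results make (2) and (4) sharp, the latter for each individual model.

Call $f\in\classS$ \emph{trivalent} if it has no finite asymptotic values, its critical values are $\pm1$, its critical points over $1$ have degree at most $3$, and those over $-1$ have degree $2$.

\begin{thm}[Degree three suffices]\label{three}
Every model is approximated by a trivalent function with at most twice as many tracts as the model. The maximal dilatation of $\varphi$ is bounded in terms of $\rho$ alone.
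\end{thm}

The values $\pm1$ are a normalization. Any two points of $\{|w|<e^\rho\}$ can be used, with a dilatation bound that also depends on them. The degree cannot be lowered. If $f$ has critical values $\pm1$, no finite asymptotic values, and only critical points of degree $2$, then the tree $f^{-1}([-1,1])$ is a line or a ray, so $f$ has at most two tracts.

To decide when additional tracts are needed, map the simply connected domain $W$ conformally onto the upper half-plane $\uhp$ by a map $\Psi$. The boundary curves of $W$ go to open intervals. The rest of $\R\cup\{\infty\}$ is a closed set $E$ of zero length, and we normalize so that $\infty\in E$. Let
$$X=\Psi(\{z\in\partial W: F(z)=R\}),\qquad s(x)=\operatorname{dist}(x,X\setminus\{x\}).$$
The points of $X$ are the \emph{marked points}. They divide $\R\setminus E$ into intervals that we call \emph{arcs}. Two marked points are \emph{$t$-close} if
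$$|x-y|\le t\min(s(x),s(y)).$$
A \emph{chord} is a hyperbolic geodesic joining two marked points. It is \emph{$t$-short} if its endpoints are $t$-close. It is a \emph{lid} if its endpoints $x<y$ satisfy $s(w)<\min(s(x),s(y))$ for all marked points $w\in(x,y)$.

Lids never cross, and for large $t$ the endpoints of every arc are joined by a $t$-short lid. Cut $\uhp$ along all $t$-short lids and discard the half-disks under the arcs. What remains is a collection of ideal polygons, the \emph{$t$-rooms}. Informally, a room with many sides is a part of $W$ from deep inside which every arc looks small.

An ideal polygon with $n\le\infty$ sides is \emph{$M$-regular} if
\begin{equation}\label{reg}
|b-c|\,|a-d|\le M\,|a-b|\,|c-d|
\end{equation}
whenever $a,b,c,d$ are vertices, each one $k$ sides after the preceding one, and $4k\le n$. The model (or $X$) is \emph{balanced} if for some $t$ and $M$ all $t$-rooms are $M$-regular.

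\begin{thm}[The models that occur in $\classS$]\label{bal}
The following are equivalent.
\begin{enumerate}
\item The model is realized by a function in $\classS$.
\item The model is balanced.
\item The model is realized by a function $f$ with $S(f)\subset\{-1,1\}$ and $|f\circ\varphi|\le e^\rho$ off $\Omega(\rho)$.
\end{enumerate}
\end{thm}

For example, suppose there is one tract, $X=\{x_n\}_{n\in\Z}$, and the lengths $x_{n+1}-x_n$ increase up to some index and decrease afterwards. Then there is only one room, and the condition is that $x_{n+k}-x_n$ and $x_n-x_{n-k}$ be uniformly comparable. Theorem \ref{bal} answers Bishop's question, for any number of tracts, when the tracts come with their maps $\tau$. We do not treat the variant in which $\varphi$ may be non-conformal on the tracts.

Let $\omega$ denote harmonic measure in $\uhp$. The model (or $X$) is \emph{shallow} if there is an $\eta>0$ such that for every $z\in\uhp$ some arc $I$ has $\omega(z,I)\ge\eta$. The model of $\cosh z$ is shallow. The model of $e^z$ is balanced but not shallow.

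\begin{thm}\label{shal}
The following are equivalent.
\begin{enumerate}
\item The model is realized by a function in $\classS$ that has no finite asymptotic values and whose critical points have bounded degree.
\item The model is shallow.
\item The model is realized by a trivalent function $f$ with $|f\circ\varphi|\le e^\rho$ off $\Omega(\rho)$.
\end{enumerate}
In (3) the maximal dilatation of $\varphi$ is bounded in terms of $\rho$ and $\eta$.
\end{thm}

If there are $N<\infty$ tracts, then $E$ has $N$ points, the \emph{ends} of $W$. Given an end $e$, choose $\Psi$ so that $e=\infty$, and choose marked points $a<b$ so that $(a,b)$ contains all other ends. We call $e$ balanced or shallow if $X_e=X\setminus(a,b)$ has that property. The choice of $a,b$ does not matter (Lemma \ref{ends}).

\begin{thm}[The number of tracts]\label{count}
Suppose the model has $N<\infty$ tracts. Let $u$ be the number of ends that are not balanced, and $d$ the number that are not shallow.
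\begin{enumerate}
\item The least number of tracts of an approximating function in $\classS$ is $N+u$. It is attained by a function with $S(f)\subset\{-1,1\}$.
\item Among approximating functions in $\classS$ with no finite asymptotic values and critical points of bounded degree, the least number is $N+d$. It is attained by a trivalent function.
\end{enumerate}
\end{thm}

Unlike in Theorem \ref{three}, the dilatation here may depend on the model.

These theorems have a consequence in dynamics. Two functions $f,g\in\classB$ are quasiconformally equivalent near infinity if there are quasiconformal maps $\psi,\varphi$ of $\C$ with $\psi\circ f=g\circ\varphi$ wherever either side is large. Rempe \cite[Theorem 1.1]{Rempe} proved that in this case there are $r>0$ and a quasiconformal map $\vartheta$ of $\C$ with $\vartheta\circ f=g\circ\vartheta$ on
$$J_r(f)=\{z:|f^n(z)|\ge r\text{ for all }n\ge1\}.$$
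If $f\in\classS$ and $c$ is large, then $f/c$ realizes the model $(\{|f|>c\},f/c)$. So Theorems \ref{bal} and \ref{shal} give:

\begin{cor}
Every $f\in\classS$ is quasiconformally equivalent near infinity to some $g$ with $S(g)\subset\{-1,1\}$, and hence is quasiconformally conjugate to $g$ on some $J_r(f)$. If $f$ has no finite asymptotic values and its critical points have bounded degree, then $g$ can be chosen trivalent.
\end{cor}

Theorem \ref{bishop} is used only for Theorem \ref{three} and the upper bounds in Theorem \ref{count}. The proofs of Theorems \ref{bal} and \ref{shal} do not use the folding theorem, but they borrow several ideas. Working with the Riemann map of $W$, and absorbing surplus boundary in small pendant trees, both come from \cite{B-EL,B-fold}. Lemma \ref{nec} refines the lifting argument behind the necessary conditions in \cite[Section 10]{B-S}. Describing a function with two singular values by a tree, or by a pairing of boundary points, is classical; see \cite{GO,B-trees,Cui}. Speiser functions with a single tract of special shape were built in \cite{Alb,AB,FS}, and \cite{Rippon} is a recent survey. I know of no earlier condition that is both necessary and sufficient.

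We write $A\lesssim B$ if $A/B$ is bounded above in terms of the constants in the hypotheses, and $A\simeq B$ if also $B\lesssim A$. The words close, short, regular and bounded, used without a constant, are meant uniformly in the same sense.

\section{Patterns and polygons}

We use the following standard facts \cite{Ahlfors,LV}. An orientation preserving homeomorphism of the line or circle is quasisymmetric exactly when it pulls length back to a doubling measure. In that case it has a quasiconformal extension, and it distorts cross-ratios by a controlled amount. Boundary values of quasiconformal self-maps of $\uhp$ fixing $\infty$ are quasisymmetric. Analytic arcs are removable for continuous quasiregular maps. A $K$-quasiregular map of $\C$ equals $f\circ\varphi$ with $f$ entire and $\varphi$ $K$-quasiconformal.

\begin{lemma}\label{koebe}
The function $\im\tau\circ\Psi^{-1}$ increases on each component of $\R\setminus E$. On any two adjacent arcs its derivative varies by at most a factor $C=C(\rho)$.
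\end{lemma}

\begin{proof}
For each tract, $\Psi\circ\tau^{-1}$ maps the strip $\rho/2<\re w<\rho$ univalently into $\uhp$, and the line $\re w=\rho$ into $\R$. By reflection it is univalent and holomorphic on $|\re w-\rho|<\rho/2$. Apply Koebe's distortion theorem.
\end{proof}

Our constructions use $\tau$ only on $\Omega(\rho/2)$. They therefore also apply to any collection of components of $\{|f|>e^{\rho/2}\}$, with $F=f$, if $S(f)\subset\{|w|\le e^{\rho/2}\}$.

A \emph{pattern} is a set $X\subset\R$ of isolated points such that every component of $\R\setminus\overline X$ is a bounded interval with endpoints in $X$ (an arc), and adjacent arcs have length ratio at most $C$. We take $C\ge2$ and put $E=(\overline X\setminus X)\cup\{\infty\}$. By Lemma \ref{koebe}, the marked points of a model form a pattern. The neighbors of $x\in X$ are denoted $x^-$ and $x^+$. They are $C$-close to $x$, and $s(x^\pm)\ge s(x)/C$.

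If $x\neq y$ are $t$-close, then $s(x)\le|x-y|\le ts(x)$, and likewise for $y$. Hence the ends of a bounded chain of close pairs are close, and each point is $t$-close to at most $2t^2+1$ points.

The $t$-short chords form a locally finite family in $\overline\uhp\setminus E$. Indeed, a chord meeting a given compact subset has an endpoint in a fixed bounded set, where $s$ is bounded, so its length is bounded above. The very small ones have their endpoints in a fixed finite set. The others have endpoints in a bounded set with $s$ bounded below, and there are only finitely many such points.

For $x\ne y$ in $X$ put
$$\lambda(x,y)=\frac{|x-y|}{\sqrt{s(x)s(y)}}\ge1 .$$
This is a version of Penner's lambda length \cite{Penner}. If $x,y$ are $t$-close then $\lambda\le t$, and if $\lambda\le t$ then they are $t^2$-close. For a M\"obius map $T$ define $s^T(Tx)=|T'(x)|s(x)$. Then
\begin{equation}\label{lam}
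|Tx-Ty|^2=\lambda(x,y)^2\,s^T(Tx)\,s^T(Ty).
\end{equation}

A \emph{polygon} is a set $P\subset X$ of at least three points such that each component of the complement of $\overline P$ in the circle $\R\cup\{\infty\}$ has both endpoints in $P$. These components are its \emph{sides}. We identify a side with its chord, and $P$ with its hyperbolic convex hull. A family of non-crossing short chords that includes the chords of all arcs is locally finite, so it cuts the convex hull of $X$ into polygons, which we call \emph{pieces}.

A M\"obius map $T$ puts $P$ in \emph{normal position} if the following hold.
\begin{itemize}
\item If $P$ is finite, $T(\uhp)=\D$. If $P$ is infinite, $T(\uhp)=\uhp$ and $T(P)$ is a doubly infinite sequence tending to $\pm\infty$.
\item Adjacent blocks made of equally many sides of $T(P)$ have comparable lengths.
\end{itemize}
The second condition says that the measure $\nu_P$, which spreads unit mass uniformly over each side of $T(P)$, is doubling. In normal position, $\sigma(w)$ denotes the length of a closed side containing $w$.

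\begin{lemma}\label{normal}
Let $P$ have $t$-short sides. Then $P$ is regular if and only if it has a normal position, with constants depending only on each other and on $t$. In normal position, $s^T\simeq\sigma$ at the vertices. If $P$ has boundedly many sides, it is regular.
\end{lemma}

\begin{proof}
If $P$ has boundedly many sides, its vertices are mutually close, so their mutual distances are all comparable to one number $\ell$. Then \eqref{reg} holds. A map onto $\D$ sending $x+i\ell$ to $0$, where $x\in P$, gives a normal position.

Suppose $P$ is regular with $12\le n<\infty$ sides. Send the vertices numbered $0,\lfloor n/3\rfloor,\lfloor2n/3\rfloor$ to the cube roots of unity. Three consecutive blocks of $k\le n/12$ sides omit a third of the circle. So for their endpoints $a,b,c,d$, distances and arc lengths are comparable, and $|a-d|\gtrsim\max(|a-b|,|c-d|)$. Since \eqref{reg} is M\"obius invariant,
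\begin{equation}\label{blocks}
|b-c|\lesssim\min(|a-b|,|c-d|).
\end{equation}
Thus adjacent blocks of $k\le n/12$ sides are comparable. Longer blocks all have length $\simeq1$.

Suppose $P$ is regular and infinite. Take a chain $\{y_j\}_{j\in\Z}$ of consecutive vertices and send $\lim_{j\to+\infty}y_j$ to $\infty$. Again \eqref{blocks} holds. So $y_0-y_{-k}\simeq y_k-y_0\to\infty$, and the chain is all of $P$.

Conversely, in normal position the three blocks in \eqref{reg} have comparable lengths. Each is comparable to the distance between its endpoints, so \eqref{reg} holds.

Finally, if $y,x,z$ are consecutive vertices in normal position, their mutual distances are all $\simeq\sigma(x)$. By \eqref{lam}, $s^T(x)\simeq|x-y||x-z|/|y-z|\simeq\sigma(x)$.
\end{proof}

\begin{lemma}\label{stable}
Let $P$ and $Q$ have $t$-short sides, and let $P$ be $M$-regular. If every vertex of $Q$ is $t$-close to a vertex of $P$, then $Q$ is $M'$-regular, where $M'$ depends only on $t$ and $M$.
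\end{lemma}

\begin{proof}
Put $P$ in normal position and omit $T$ from the names of points. A block of $2k$ sides is longer than either of its halves by a definite factor. Consequently:
\begin{itemize}
\item[$(*)$] if $|v-w|^2\lesssim\sigma(v)\sigma(w)$, then $v$ and $w$ are joined by an interval meeting boundedly many sides of $P$, and $\sigma(v)\simeq\sigma(w)$.
\end{itemize}

We claim that $s^T(w)\simeq\sigma(w)$ for every $w\in Q$. By Lemma \ref{normal} we may assume $w\notin P$. Let $v$ be an endpoint of the side of $P$ containing $w$. Since $\lambda(v,w)\ge1$, \eqref{lam} gives $s^T(w)\lesssim\sigma(w)$. Next, $w$ is close to some $x\in P$, and so also to the next vertex $x'$ of $P$. Therefore
$$\sigma(x)^2\lesssim\max(|w-x|^2,|w-x'|^2)\lesssim s^T(w)\sigma(x)\lesssim\sigma(w)\sigma(x).$$
By $(*)$ we have $\sigma(x)\simeq\sigma(w)$, and the claim follows.

By the claim, distinct $w,w'\in Q$ satisfy $|w-w'|^2\gtrsim\sigma(w)\sigma(w')$. So each side of $P$ contains boundedly many vertices of $Q$. If $w,w'$ are consecutive in $Q$, the reverse inequality also holds. They are then joined by an interval of length $\simeq\sigma(w)$ that meets boundedly many sides of $P$.

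If for some consecutive pair this interval is not the side of $Q$ between them, then it contains all of $Q$. In that case $Q$ has boundedly many sides and is regular. Otherwise every side of $Q$ is comparable in length to each side of $P$ that it meets. Then $\nu_Q\simeq\nu_P$, so $Q$ is in normal position too.
\end{proof}

\section{Rooms and dissections}

A \emph{$(t,M)$-dissection} of $X$ is a family of non-crossing $t$-short chords, including the chords of all arcs, whose pieces are all $M$-regular. A quasisymmetric map of $\R$ preserves closeness and regularity, up to constants. It therefore carries dissections to dissections.

Lids do not cross, because crossing lids $xy$ and $vw$ with $x<v<y<w$ would give both $s(v)<s(y)$ and $s(y)<s(v)$. So the short lids of a balanced pattern form a dissection. (Lids are the edges of what is called the horizontal visibility graph of $s$.) The next lemma shows that no other way of cutting does better.

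\begin{lemma}\label{rooms}
If $X$ has a $(t_0,M)$-dissection, then for every $t\ge t_0$ the $t$-rooms are uniformly regular. Thus $X$ is balanced if and only if it has a dissection.
\end{lemma}

\begin{proof}
Let $Q$ be a $t$-room and let $ab$, $a<b$, be a chord of the dissection. The marked points of $[a,b]$ with $s\ge(b-a)/t_0$ form a finite set containing $a$ and $b$. They are mutually $t_0$-close, and consecutive ones are joined by lids. Since $Q$ is not cut by these lids,
\begin{itemize}
\item[$(**)$] either $Q\subset[a,b]$, or every vertex of $Q$ in $[a,b]$ is $t_0$-close to $a$ and $b$.
\end{itemize}

The chords of the dissection with $Q\subset[a,b]$ are nested. If there are any, there is a smallest one, and we let $P$ be the piece directly under it. If there are none, fix $y\in Q$. By $(**)$ only finitely many chords have $y\in[a,b]$. So some piece $P$ contains the upper end of the vertical ray from $y$, and all sides of this piece are bounded.

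In either case, a vertex of $Q$ that is not a vertex of $P$ lies in a bounded side $(a,b)$ of $P$ with $Q\not\subset[a,b]$. By $(**)$ it is $t_0$-close to $a$. Now apply Lemma \ref{stable}.
\end{proof}

For $r>0$ let $X_r=\{x\in X:s(x)\ge r\}$.

\begin{lemma}\label{depth}
The following are equivalent, with constants depending only on each other and on $C$.
\begin{enumerate}
\item $X$ is shallow.
\item There is an $A$ such that, for every $r$, each component of $\R\setminus X_r$ either is an arc or has length at most $Ar$.
\item $X$ has a dissection whose pieces have boundedly many sides.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2). Let $J$ be a bounded interval in a component of $\R\setminus X_r$ that is not an arc. Each arc meeting $J$ has an endpoint with $s<r$, so its length is less than $Cr$. Let $z$ lie at height $h=Cr/\eta$ above the center of $J$. These arcs have harmonic measure less than $\eta$ at $z$. Hence $\eta\le\omega(z,\R\setminus J)\le4h/(\pi|J|)$, and so $|J|\lesssim r$.

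(2)$\Rightarrow$(3). The endpoints of a lid are consecutive in some $X_r$, so all lids are $t$-short with $t=\max(A,C)$. Taking $r$ large shows that every bounded set lies under a lid. So every room lies directly under some lid $xy$. Its vertices are $x$, $y$ and the points of $(x,y)$ where $s$ is largest. That largest value is at least $s(x)/C$, and $y-x\le ts(x)$. So there are at most $Ct+2$ vertices.

(3)$\Rightarrow$(1). Under the chord of an arc, that arc has harmonic measure at least $1/2$. Any other point $z$ lies in the closure of a piece. The diameter of this piece and the lengths of the arcs at its vertices are all comparable to one number $\ell$. Some vertex $x$ satisfies $|\re z-x|\le\im z\lesssim\ell$, and an arc ending at $x$ then has harmonic measure $\gtrsim1$ at $z$.
\end{proof}

\section{Speiser models are balanced}

\begin{lemma}\label{nec}
Let $f\in\classS$ have $q$ singular values, all in $\{|w|\le R^{1/2}\}$. Then the pattern of $W=\{|f|<R\}$ has a dissection whose constants depend only on $R$ and $S(f)$. If $f$ has no finite asymptotic values and its critical points have degree at most $D$, then the pieces have at most $\max(D,q+1)$ sides.
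\end{lemma}

\begin{proof}
In the disk $\{|w|<R\}$ draw $q$ petals $D_1,\dots,D_q$ based at the point $R$. By this we mean polygonal Jordan domains, each containing one singular value, whose closures meet each other and the boundary circle only at $R$. The rest of the disk is a simply connected domain $D_0$ without singular values.

The lifts of the curves $\partial D_i\setminus\{R\}$, $i\ge1$, are disjoint crosscuts of $W$ ending at marked points. Discard those whose endpoints coincide, replace the others by chords, and add the chords of all arcs. These chords do not cross. The vertices of any piece are the marked points on the boundary of one component of some $f^{-1}(D_i)$, $0\le i\le q$. For $i=0$ there are at most $q+1$ such points. By Lemma \ref{normal} it is enough to consider $i\ge1$.

Enlarge $D_i$ to a Jordan domain $D_i'$ by adding a small neighborhood of $R$ in the disk. Let $\alpha^-,\alpha^+\subset\partial D_i'$ be small arcs of the circle on the two sides of $R$. Let $V$ be a component of $f^{-1}(D_i')$ on which $f$ has degree $n$, $2\le n\le\infty$. In conformal coordinates, $f:V\to D_i'$ is $z^n$ on $\D$ or $e^{iz}$ on $\uhp$. In these coordinates the marked points $y_j\in\partial V$ are equally spaced. The lifts $\alpha_j^\pm$ of $\alpha^\pm$ at $y_j$ occupy a fixed fraction of the spacing. They lie on $\partial W$, in the two arcs adjacent to $y_j$.

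Take three consecutive blocks of $k\le\max(1,n/4)$ spaces. Choose $z\in V$ over the middle block, at a distance from the boundary comparable to the length of a block. The Poisson kernel at $z$ is comparable to the reciprocal of this length on all three blocks. So the union of the $\alpha_j^+$ in any one block has harmonic measure $\gtrsim1$ in $V$. Since $V\subset W$, the corresponding three intervals of $\R\cup\{\infty\}$ have harmonic measure $\gtrsim1$ at $\zeta=\Psi(z)$. Mapping $\uhp$ to $\D$ with $\zeta\mapsto0$ gives \eqref{reg}.

When $k=1$, the same argument shows that both arcs at $y_j$ and both arcs at $y_{j+1}$ have harmonic measure $\gtrsim1$ at one point $\zeta$. For $y=y_j,y_{j+1}$, now regarded as points of $X$, this gives $|\zeta-y|\lesssim\im\zeta\lesssim s(y)$. Hence the chord $y_jy_{j+1}$ is short.

Finally, if $f$ has no finite asymptotic values, then $n$ is the degree of a critical point.
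\end{proof}

We also need to change levels. Given $\rho'\ge\rho$, let $h(x)$ equal $x$ for $x\le\rho/2$, be linear on $[\rho/2,\rho]$, and equal $x+\rho'-\rho$ for $x\ge\rho$. Define $G$ on each tract by
\begin{equation}\label{G}
\tau\circ G=h(\re\tau)+i\im\tau ,
\end{equation}
and as the identity elsewhere. Then $G$ is a quasiconformal map of $\C$. It takes $\Omega(\rho)$ to $\Omega(\rho')$ and marked points to marked points.

\begin{proof}[Proof of (1)$\Rightarrow$(2) in Theorems \ref{bal} and \ref{shal}]
Let $f\in\classS$ realize the model. Choose $\rho'$ so large that $S(f)\subset\{|w|\le e^{\rho'/2}\}$ and $|f\circ\varphi|<e^{\rho'}$ on $\overline W$. Then $\varphi\circ G$ maps $W$ quasiconformally onto $\{|f|<e^{\rho'}\}$ and respects marked points. So $X$ is a quasisymmetric image of the pattern of $f$. Apply Lemma \ref{nec}, and then Lemma \ref{rooms} or Lemma \ref{depth}.
\end{proof}

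\section{From a matching to an entire function}

Let $X^*$ consist of the points of $X$, called \emph{positive}, and the points of $\R\setminus E$ where $F\circ\Psi^{-1}=-R$, called \emph{negative}. By Lemma \ref{koebe}, $X^*$ is a pattern, and on $X$ the two notions of closeness agree up to constants. We call the arcs of $X^*$ \emph{half-arcs}. A half-arc is \emph{upper} if its left endpoint is positive, and \emph{lower} otherwise. It is mapped by $F\circ\Psi^{-1}$ onto the upper or lower half of $\{|w|=R\}$ accordingly.

A \emph{matching} is a family of disjoint chords, each joining a positive point to a negative one, such that each point of $X^*$ is an endpoint of exactly one chord. If the chords are short, they cut $\uhp$ into \emph{cells} bounded alternately by chords and half-arcs. The endpoints of the chords of a cell are its vertices. If there are more than two, they form a polygon. If that polygon is regular, its vertices form a single chain by Lemma \ref{normal}, so the half-arcs of the cell are all upper or all lower. We regard cells with two vertices as regular.

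\begin{lemma}\label{glue}
Suppose $X^*$ has a matching by $t$-short chords whose cells are all $M$-regular. Then the model is realized by a function $f$ with $S(f)\subset\{-1,1\}$ and $|f\circ\varphi|\le R$ on $W$. The maximal dilatation of $\varphi$ is bounded in terms of $\rho,t,M$.

If all cells have finitely many sides, then $f$ has no finite asymptotic values. The points of $f^{-1}(1)$ then correspond to the upper cells and those of $f^{-1}(-1)$ to the lower cells, and the degree at each point is the number of chords bounding its cell.
\end{lemma}

\begin{proof}
Here $s$ and $\lambda$ refer to $X^*$. For $x\neq y$ in $X^*$ define
$$\theta_{xy}(z)=\frac{|z-x|\sqrt{s(y)}}{|z-x|\sqrt{s(y)}+|z-y|\sqrt{s(x)}} .$$
This function increases from $0$ to $1$ along the chord from $x$ to $y$, and along both boundary intervals from $x$ to $y$. Also $\theta_{yx}=1-\theta_{xy}$. It is M\"obius invariant if $s$ is replaced by $s^T$.

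\emph{Step 1: opening a cell.} Let $xy$ and $x'y'$ be chords of the matching, with $x,y,x',y'$ in cyclic order. Their hyperbolic distance $\delta$ satisfies
$$\sinh^2\frac\delta2=\frac{\lambda(y,x')\lambda(y',x)}{\lambda(x,y)\lambda(x',y')}\ge t^{-2}.$$
So the chords have disjoint collars of a fixed width.

Let $U$ be a cell and $xy$, $x<y$, one of its chords. In the coordinate $(z-x)/(y-z)$, the part of the collar in $U$ is a sector of fixed angle. Keeping the modulus fixed, stretch the argument linearly so that this sector also covers the quadrant on the other side of the chord. Do this for every chord of $U$, and use the identity elsewhere. We obtain a uniformly quasiconformal map $\xi:U\to\uhp$. It fixes the half-arcs of $U$, and it takes each chord to the interval behind it while preserving $\theta_{xy}$.

\emph{Step 2: parametrizing the boundary.} Let $U$ have $n\le\infty$ chords. Define an increasing parameter $\beta$ on $\partial\uhp$ (omitting the accumulation point of the vertices if $n=\infty$), with values in $\R/2n\Z$ or $\R$, as follows. It increases by $1$ along each side of the vertex polygon, and it is even at the initial point of each half-arc. Up to additive integers, it equals $\frac1\pi\im\tau\circ\Psi^{-1}$ on the half-arcs and $\theta_{xy}$ on each remaining side $(x,y)$. By Lemma \ref{koebe}, $\beta$ is a uniformly bi-Lipschitz function of $\theta_{xy}$ on the half-arcs as well.

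Put the vertex polygon in normal position by a map $T$. If $n=1$, instead send the two vertices to $\pm1$, with equal values of $s^T$. By Lemma \ref{normal}, $s^T$ has comparable values at the two ends of any side, and the length $\sigma$ of the side is comparable to the distance between its ends. Differentiating shows that $\theta_{xy}$, and hence $\beta$, has derivative $\simeq1/\sigma$ on that side. So $d\beta$ is comparable to the doubling measure $\nu$.

It follows that $e^{\pi i\beta/n}$, or $\beta$ if $n=\infty$, extends to a uniformly quasiconformal self-map $H$ of $\D$, or of $\uhp$. Put
$$g_U=(H\circ T\circ\xi)^n\qquad\text{or}\qquad g_U=\exp(\pi i\,H\circ T\circ\xi).$$
This is a quasiregular covering of $\D$ branched only over $0$, or a universal covering of $\D\setminus\{0\}$. Its boundary values are $e^{\pi i\beta\circ\xi}$.

\emph{Step 3: gluing.} Fix orientation preserving bi-Lipschitz maps $\Lambda_+,\Lambda_-$ of $\overline\D$ onto the closed upper and lower halves of $\{|w|\le R\}$, with $\Lambda_\pm(0)=\pm iR/2$. We require them to send the upper unit semicircle to the curved part of the boundary and the lower one to the diameter, both with constant speed.

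Use $\Lambda_+\circ g_U$ on upper cells and $\Lambda_-\circ g_U$ on lower cells. On the half-arcs these maps equal $F\circ\Psi^{-1}$. On a chord with negative endpoint $x$ and positive endpoint $y$, the maps from both sides equal $R(2\theta_{xy}-1)$. So they define a continuous map of $\overline\uhp\setminus E$ to the closed disk. Precompose it with $\Psi$. Postcompose it with a fixed diffeomorphism of the closed disk that is the identity on the circle and sends $\pm iR/2$ to $\pm1$. Finally extend it by $F$ on $\Omega(\rho)$.

The resulting map $g:\C\to\C$ is continuous, and it is uniformly quasiregular off a locally finite family of analytic arcs. Hence $g=f\circ\varphi$ with $f$ entire and $\varphi$ uniformly quasiconformal.

The closure of each tract or cell covers the closure of its image, apart from the branch value $\pm1$. Around each edge and vertex, these regions fit together just as their images do. So $g$ is a covering over $\C\setminus\{\pm1\}$, and $S(f)\subset\{-1,1\}$. A cell with finitely many sides corresponds to a bounded subset of $W$, and this gives the remaining assertions.
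\end{proof}

\section{Proof of Theorem \ref{bal}}

Since (3)$\Rightarrow$(1) is trivial, it remains to turn a dissection of $X$ into a matching as in Lemma \ref{glue}. The difficulty is that adjacent pieces share vertices. We first distribute the marked points among disjoint blocks. All intervals in this section are taken in the circle $\R\cup\{\infty\}$. Let $L$ bound the number of chords of the dissection at any one point.

\emph{The blocks.} Choose a piece $Y_0$ as the root, and let its vertices form one block. Every other piece has one side that faces the root.

Suppose we have constructed a polygon $Y_k$ that is a union of pieces. Let $J=(y,z)$ be a side of $Y_k$ that is not an arc. Consider the pieces behind $J$ that have $y$ or $z$ as a vertex. There are at most $2L$ of them. Let $Z_J$ be the set of their vertices in the open interval $J$. Its first and last points are $y^+$ and $z^-$. Divide $Z_J$ into the following blocks:
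\begin{itemize}
\item the \emph{barrier} $\{y^+,z^-\}$, which may be a single point;
\item for each of these pieces, the set of its vertices other than $y^+$, $z^-$ and the endpoints of its side facing the root (if this set is not empty).
\end{itemize}
Let $Y_{k+1}$ be the union of $Y_k$ and all the sets $Z_J$. Every piece is separated from the root by finitely many chords, so $\bigcup Y_k=X$. Thus the blocks partition $X$.

No two blocks interlace. Of two different pieces, at least one does not lie behind the other. The block of the second then lies behind the side of the second that faces the root, and this open interval contains no vertex of the first. As for the barrier of $J$, every other block lies either outside $J$ or strictly between $y^+$ and $z^-$.

\emph{The matching.} For $x\in X$ let $\hat x$ be the next point of $X^*$. Join $\hat x$ to the point that follows $x$ cyclically in its block, which is $x$ itself if the block is a singleton. As the blocks do not interlace, this is a matching. Each block is either a barrier or a piece with at most four vertices removed, so the chords are short.

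The upper cells have vertex sets $B\cup\hat B$, where $B$ is a block. They are uniformly regular by Lemmas \ref{normal} and \ref{stable}, applied in $X^*$.

\emph{The lower cells.} We show that these have boundedly many sides. Each arc of $X$ contains one lower half-arc. If some block has points on both sides of a pair of arcs, then their lower halves belong to different cells.

Call an interval between consecutive points of $Z_J$ a \emph{slot} of $J$. Let $\mathcal A_J$ consist of the first and last arcs of all slots of $J$; a slot that is itself an arc contributes just that arc. Define $\mathcal A_0$ in the same way, using the sides of $Y_0$ as slots. The sides of $Y_{k+1}$ in $J$ are the slots of $J$ and the first and last arcs of $J$. It follows that every arc lies in exactly one of these families.

The arcs of $\mathcal A_J$ lie between the two points of the barrier of $J$, and outside the barriers of the slots of $J$. So arcs in different families are separated by a barrier.

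Within one family, a slot whose endpoints lie in the same block is separated by that block from all other slots. The corresponding lower cell has at most two half-arcs. This covers all of $\mathcal A_0$. Next, $Z_J$ is divided into at most $2L+1$ blocks that do not interlace. When a linearly ordered set is divided into $m$ such blocks, at most $2m-2$ consecutive pairs lie in different blocks. (Some block consists of consecutive elements; remove it and use induction.) So at most $4L$ slots of $J$ remain, and they contribute at most $8L$ arcs.

Thus each lower cell has at most $8L$ half-arcs, and it is regular by Lemma \ref{normal}. Lemma \ref{glue} now gives (3). \qed

\section{Proof of Theorems \ref{shal} and \ref{three}}

For a shallow pattern we will cut $\uhp$ into regions of bounded complexity and fill each with a finite tree. A trivalent tree with many leaves needs a long boundary. We obtain the necessary length by moving the endpoints of every cut inward by the same large number of steps. Because this number is the same in all generations, the displacements do not accumulate.

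By a \emph{walk} between two leaves of a plane tree we mean the part of the circuit around the tree that leads from one to the other. Its length is the number of edge sides traversed.

\begin{lemma}\label{tree}
Let $\ell_0,\dots,\ell_m$ be positive integers. If $m=0$, assume $\ell_0$ is odd. If $m\ge1$, assume that $\ell_0,\ell_m$ are even and at least $10$, and that the other $\ell_i$ are odd and at least $8m$.

Then there is a finite plane tree with distinguished leaves $v_0,\dots,v_m$, in cyclic order, such that the walk from $v_i$ to $v_{i+1}$ has length $\ell_i+1$ (where $v_{m+1}=v_0$). All vertices have degree at most $3$, and those of degree $3$ are at odd distance from $v_0$.
\end{lemma}

\begin{proof}
If $m=0$, take a path with $(\ell_0+1)/2$ edges.

Attaching a path with $j$ edges on one side of a vertex of degree $2$ lengthens one walk by $2j$. If $m=1$, take a path with five edges from $v_0$ to $v_1$. Lengthen the two walks as required, using the vertices at distances $1$ and $3$ from $v_0$.

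If $m\ge2$, take a plane tree with leaves $v_0,\dots,v_m$ and all other vertices of degree $3$. Choose it so that $v_1$ is at distance $2$ from $v_0$ and $v_m$ is at distance at most $3$. It has $2m-1$ edges. Subdivide the edge at $v_0$ into three edges, and every other edge into four. The first and last walks now have odd length at most $11$, and the others have even length less than $8m$.

On the subdivided edge ending at $v_i$, take the vertex at distance $2$ from the branch point, and use it to lengthen the walk from $v_i$ to $v_{i+1}$ as required. The branch points and these vertices are all at odd distance from $v_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shal}]
Only (2)$\Rightarrow$(3) remains. Let $A$ be as in Lemma \ref{depth}, and put
$$r_k=C^{-5k}\quad(k\in\Z),\qquad m_0=\lceil AC^5\rceil,\qquad p=2m_0 .$$
A \emph{gap of level $k$} is a component of $\R\setminus X_{r_k}$ that is not an arc.

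Let $J=(y,z)$ be such a gap. Then $|J|\le Ar_k$, so $y$ and $z$ are $A$-close. Also $J$ contains at most $m_0$ points of $X_{r_{k+1}}$ and at most $m_0$ gaps of level $k+1$. The five marked points following $y$, and the five preceding $z$, belong to $X_{r_{k+1}}$. So every gap of level $k+1$ in $J$ is at least five arcs away from $y$ and from $z$.

Call $J$ \emph{large} if it contains at least $2p$ points of $X$. In that case, join the point $2p$ half-arcs to the right of $y$ to the point $2p+1$ half-arcs to the left of $z$. We call this chord the \emph{port} of $J$. It is short, its left endpoint is positive, and its right endpoint is negative.

Let $J_1,\dots,J_m$ be the large gaps of level $k+1$ in the large gap $J$, listed from left to right. Here $0\le m\le m_0$, and only boundedly many marked points of $J$ lie outside them. The region under the port of $J$ and above the ports of the $J_i$ meets $\R$ in $m+1$ intervals. Let $\ell_0,\dots,\ell_m$ be the numbers of half-arcs in these intervals. They are uniformly bounded.

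If $m=0$, then $\ell_0$ is odd. Suppose $m\ge1$. The left endpoints of $J$ and $J_1$ were moved by the same amount. So $\ell_0$ is twice the number of arcs between them, which is even and at least $10$. The same holds for $\ell_m$. Each other $\ell_i$ is odd and at least $4p+1>8m$.

Take the tree given by Lemma \ref{tree}. Identify the $\ell_i+1$ edge sides of its $i$th walk, in order, with the $\ell_i+1$ points of $X^*$ in the $i$th closed interval. Join two points by a chord when they are the two sides of one edge. These chords are disjoint, and the edges at $v_0,\dots,v_m$ give back the ports. All points involved are connected by a bounded chain of half-arcs and ports, so the chords are short. The cells in the region correspond to the vertices other than the $v_i$, and the number of chords bounding a cell is the degree of its vertex.

Along the whole circuit the points alternate in sign, starting with a positive one, while the vertices alternate between even and odd distance from $v_0$. Hence the positive points are exactly the edge sides that lead from an even vertex to an odd one. So each chord joins points of opposite signs, and the odd vertices give the upper cells. Thus upper cells have at most three chords and lower cells have at most two.

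Every bounded interval lies in a gap of level $k$ if $k$ is sufficiently negative. So every point of $X^*$ lies under some port. On the other hand, a given point lies in no gap of level $k$ once $k$ is large. Hence the regions above account for all of $X^*$, and together their chords form a matching. Its cells have at most six sides, so they are regular.

Lemma \ref{glue} now gives a function $f$ with the required degrees and no finite asymptotic values. Both $1$ and $-1$ are critical values, since a transcendental entire function with only one singular value omits it. All constants depend only on $\rho$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Apply Theorem \ref{bishop} with $\rho/2$ in place of $\rho$, obtaining $f_0$ and $\varphi_0$. By Lemma \ref{nec}, the pattern of $\{|f_0|<e^\rho\}$ has a dissection into pieces with at most $12$ sides, and the constants depend only on $\rho$. By Lemma \ref{depth}, it is shallow with $\eta=\eta(\rho)$.

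The construction just given yields a trivalent $f$ and a quasiconformal $\varphi_1$, with dilatation bounded in terms of $\rho$, such that $f_0=f\circ\varphi_1$ where $|f_0|>e^\rho$, and $|f\circ\varphi_1|\le e^\rho$ elsewhere. Then $F=f\circ\varphi_1\circ\varphi_0$ on $\Omega(\rho)$, and $f$ has as many tracts as $f_0$.
\end{proof}

\section{Proof of Theorem \ref{count}}

In this section there are finitely many tracts, and constants may depend on the model.

\begin{lemma}\label{ends}
Whether an end is balanced does not depend on the interval used to define $X_e$. The model is balanced if and only if all its ends are. If a quasiconformal map takes a neighborhood of an end of one model onto a neighborhood of an end of another, respecting marked points, then both ends are balanced or neither is. The same statements hold for shallowness.
\end{lemma}

\begin{proof}
Call a polygon in $X$ with short sides \emph{good} if it can be cut by uniformly short chords into uniformly regular pieces. For the statements about shallowness, require instead that the pieces have boundedly many sides. Finite polygons are good. By Lemmas \ref{rooms} and \ref{depth}, $X$ or $X_e$ is balanced (or shallow) exactly when it is good.

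Goodness does not depend on which end is placed at $\infty$. Indeed, if $T$ is the change of coordinate, Lemma \ref{koebe} applied to both Riemann maps shows that the new function $s$ is comparable to $s^T$. So $\lambda$ changes by a bounded factor.

Suppose a chord $ab$ divides a polygon into two polygons. If both are good, so is the whole. Conversely, suppose the whole is good. By local finiteness, $ab$ passes through only finitely many pieces. Replace each of them by the polygons spanned by its vertices on the two sides of $ab$. A regular polygon has at most one accumulation point, so each new polygon is either finite or differs from the old piece by finitely many vertices. By Lemmas \ref{normal} and \ref{stable} it is regular. What remains on either side of $ab$ is a finite union of finite polygons. So both halves are good.

Two choices of $X_e$ differ by finite polygons, and cutting off all the ends from $X$ leaves a finite polygon. This proves the first two statements.

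For the third, place both ends at $\infty$. By reflection, the given map induces a quasiconformal map between neighborhoods of $\infty$ that preserves the real axis. Outside a bounded interval it therefore agrees with a quasisymmetric map of $\R$. For suitable intervals, this map takes one end pattern onto the other, and it preserves dissections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
We begin with the lower bounds. Suppose $f\in\classS$ approximates the model and has finitely many tracts. Choose $\rho'\geq\rho$ with $S(f)\subset\{|w|\le e^{\rho'/2}\}$, and let $G$ be as in \eqref{G}. The map $\Phi=\varphi\circ G$ takes $\Omega(\rho)$ onto $N$ of the components of $\{|f|>e^{\rho'}\}$.

Each other component is a closed half-plane in the coordinate $\log f$, once its boundary is added. So its preimage under $\Phi$ tends to infinity through exactly one end of $W$. If an end receives no such component, then $\Phi$ maps a neighborhood of it onto a neighborhood of an end of $\{|f|<e^{\rho'}\}$. By Lemmas \ref{nec} and \ref{ends}, that end is balanced. Under the hypotheses of (2) it is shallow. So $f$ has at least $N+u$ tracts in case (1), and at least $N+d$ in case (2).

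For the upper bounds, let $f_0$ and $\varphi_0$ be as in the proof of Theorem \ref{three}. All ends of $\{|f_0|<e^\rho\}$ are shallow, and hence balanced. Form a new model from the restriction of $f_0$ to the following tracts: the $N$ tracts that correspond to $\Omega$, and the additional tracts that lie in unbalanced ends of $W$. By Theorem \ref{bishop}(4), it has at most $N+u$ tracts.

Each end of the new model is either the image under $\varphi_0$ of a balanced end of $W$, or an end of $\{|f_0|<e^\rho\}$. By Lemma \ref{ends}, the new model is balanced. By Theorem \ref{bal} it is realized by some $f$ with $S(f)\subset\{-1,1\}$. Composing the quasiconformal maps shows that $f$ approximates $(\Omega,F)$. This proves (1).

For (2), keep instead the additional tracts in the $d$ ends that are not shallow. The new model is then shallow, and Theorem \ref{shal} gives a trivalent function with at most $N+d$ tracts.
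\end{proof}

\end{document}
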